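\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\wt}{\operatorname{wt}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Kwon's Knuth correspondence]
{A short proof of Kwon's Knuth correspondence and the Cauchy identity for Schur operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwon constructed a Knuth type correspondence which respects the plactic algebra of extremal weight crystals of type $A_{+\infty}$ and makes the Cauchy identity for Schur operators bijective. We prove his theorem, for arbitrary $\Z_2$-graded alphabets, from a single local rule on pairs of integers. The rule can be reversed and it preserves descents. These two facts replace the insertion algorithms and Littlewood-Richardson rules of the original proof. Only the quadratic relations of the plactic algebra are used.
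\end{abstract}

\maketitle

\section{Introduction}

Let $s_\lambda$ be the operator of multiplication by a Schur function on the ring of symmetric functions, and let $s_\lambda^\perp$ be its adjoint. For two sets of commuting variables $\bx$ and $\by$, the series
\[
\mathscr{P}(\bx)=\sum_\lambda s_\lambda\, s_\lambda(\bx),\qquad
\mathscr{Q}(\by)=\sum_\lambda s_\lambda^\perp\, s_\lambda(\by)
\]
satisfy the \emph{Cauchy identity for Schur operators}
\begin{equation}\label{cauchy}
\mathscr{Q}(\by)\mathscr{P}(\bx)=\mathscr{P}(\bx)\mathscr{Q}(\by)\prod_{i,j}\frac{1}{1-x_iy_j}.
\end{equation}
Its matrix entries are the Cauchy identities for skew Schur functions \cite{Mac}, which Sagan and Stanley proved bijectively \cite{SS}. Fomin \cite{Fo2} expressed both series through the operators that add or remove one box of a partition, and placed the bijection in the theory of growth diagrams.

Kwon \cite{Kw} lifted \eqref{cauchy} to a plactic algebra $\mathscr{U}(t)$ attached to extremal weight crystals. His main theorem \cite[Theorem 5.1]{Kw} gives, for any linearly ordered $\Z_2$-graded sets $\A$ and $\B$, a weight preserving bijection between sets of matrices
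\[
\M_{\A,\N}\times\M_{\B,\N^\vee}\longrightarrow
\M_{\B,\N^\vee}\times\M_{\A,\N}\times\M_{\A,\B},
\qquad (X,Y)\longmapsto(Y',X',Z),
\]
such that $u_Xu_Y=t^{|Z|}u_{Y'}u_{X'}$ in $\mathscr{U}(t)$. The proof combines the RSK correspondence, tableau switching, two insertion algorithms for rational tableaux, and the Littlewood-Richardson rules for ordinary tableaux and for extremal weight crystals. Further lemmas are needed to show that the insertions respect the relations of $\mathscr{U}(t)$.

The purpose of this paper is to prove the same theorem (Theorem \ref{main}) with none of these tools. We move the letters of $u_Y$ to the left through those of $u_X$, one crossing at a time. When two letters cancel, we keep them as factors equal to $1$, with an index that starts at $0$ and drops by one at every later crossing. The final indices then record which letters cancelled, so that the process can be reversed (Lemma \ref{bij}). Moreover, both sequences of indices keep their descents (Lemma \ref{des}). The theorem follows by counting cancellations between each row of $X$ and each row of $Y$.

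The method has well known sources. The grid that we use is a growth diagram in the sense of Fomin \cite{Fo1,Fo2}. On positive indices, our rule is Viennot's edge local rule \cite{Vi} read backwards. Huang and Zhang \cite[Section 2.3]{HZ} point out that this edge rule expresses the quadratic relations among Schur operators, and Imamura, Mucciconi and Sasamoto \cite[Section 3]{IMS} describe the skew RSK map by an integer valued version of it. The passage between matrices and matchings in our last step is a form of standardization, which goes back to Schensted \cite{Sch}. There are also two established approaches to \eqref{cauchy} itself. One uses local rules on partitions that differ by strips, with separate rules for the Cauchy and the dual Cauchy case; see \cite{Fo2} and the account in \cite{SA}. The other manipulates series by means of the quadratic relations, as in \cite{Fo2,Ye}, and does not by itself specify a bijection. What we add is the treatment of cancelled letters described above. It allows one rule to give an explicit bijection on words for all parities at once.

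Section 2 fixes the notation needed to state the theorem. Section 3 introduces the local rule and proves the two lemmas. Section 4 proves the theorem, and then derives from it the Cauchy identity and the correspondence for skew tableaux.

\section{Preliminary}

\subsection{The plactic algebra}
Let $\N=\{1<2<\cdots\}$, $\N^\vee=\{\cdots<2^\vee<1^\vee\}$ and $[n]=\{1,\ldots,n\}$. The $\mathbb{Q}[t,t^{-1}]$-algebra $\mathscr{U}(t)$ of \cite{Kw} has generators $u_i$ and $u_{i^\vee}$ for $i\in\N$. We write $v_i$ for $u_{i^\vee}$. The defining relations are the Knuth relations among the $u_i$, the Knuth relations among the $v_i$, and
\begin{equation}\label{rel}
u_iv_j=v_ju_i\quad(i\neq j),\qquad
u_iv_i=v_{i-1}u_{i-1}\quad(i\geq2),\qquad
u_1v_1=t.
\end{equation}
We shall use only \eqref{rel}. Our results therefore hold in any algebra with elements $u_i$, $v_i$ and a central element $t$ satisfying these relations.

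\subsection{Matrices and monomials}
Let $\A$ and $\B$ be linearly ordered $\Z_2$-graded sets. An element $a$ is \emph{even} or \emph{odd} according as its degree $|a|$ is $0$ or $1$. All elements of $\N$ and $\N^\vee$ are even. We write $\M_{\A,\B}$ for the set of finitely supported matrices $Z=(z_{ab})_{a\in\A,\,b\in\B}$ of non-negative integers such that $z_{ab}\leq1$ whenever $|a|\neq|b|$. The vectors of row sums and column sums of $Z$ are denoted by $\wt_\A(Z)$ and $\wt_\B(Z)$, and the sum of all entries by $|Z|$.

For $X=(X_{ai})\in\M_{\A,\N}$ and $Y=(Y_{bj})\in\M_{\B,\N^\vee}$, where $Y_{bj}$ is the entry in column $j^\vee$, put
\begin{equation}\label{words}
\begin{split}
u_X&=\prod_{a\in\A}
\begin{cases}
\cdots u_2^{X_{a2}}u_1^{X_{a1}}&\text{if $a$ is even},\\
u_1^{X_{a1}}u_2^{X_{a2}}\cdots&\text{if $a$ is odd},
\end{cases}\\
u_Y&=\prod_{b\in\B}
\begin{cases}
v_1^{Y_{b1}}v_2^{Y_{b2}}\cdots&\text{if $b$ is even},\\
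\cdots v_2^{Y_{b2}}v_1^{Y_{b1}}&\text{if $b$ is odd}.
\end{cases}
\end{split}
\end{equation}
In both products $a$ and $b$ increase from left to right. These are the monomials that \cite[Sections 2.4 and 5.1]{Kw} attaches to $X$ and $Y$ through their biwords. Note that an odd row contributes no repeated letter.

\section{A local rule}

\subsection{Crossing two words}
Put $u_i=v_i=1$ for $i\leq0$. To $(i,j)\in\Z^2$ we assign the pair $(i',j')$ given by
\begin{equation}\label{rule}
i'=\begin{cases}i-1&\text{if $i\leq0$ or $i=j$},\\ i&\text{otherwise},\end{cases}
\qquad
j'=\begin{cases}j-1&\text{if $j\leq0$ or $i=j$},\\ j&\text{otherwise}.\end{cases}
\end{equation}
Then
\begin{equation}\label{cross}
u_iv_j=\begin{cases}t\,v_{j'}u_{i'}&\text{if $i=j=1$},\\ v_{j'}u_{i'}&\text{otherwise}.\end{cases}
\end{equation}
For positive $i$ and $j$ this is \eqref{rel}. If $i\leq0$, then $u_i=u_{i'}=1$ and $v_j=v_{j'}$, and the case $j\leq 0$ is symmetric.

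Under \eqref{rule} we have $i'<0$ exactly when $i\leq0$, $j'<0$ exactly when $j\leq 0$, and $i'=j'$ exactly when $i=j$. A zero arises only from $(1,1)\mapsto(0,0)$. Thus \eqref{rule} is a bijection from $\Z^2$ onto the set of pairs in which both entries or neither entry is zero, with inverse
\begin{equation}\label{inverse}
i=\begin{cases}i'+1&\text{if $i'<0$ or $i'=j'$},\\ i'&\text{otherwise},\end{cases}
\qquad
j=\begin{cases}j'+1&\text{if $j'<0$ or $i'=j'$},\\ j'&\text{otherwise}.\end{cases}
\end{equation}

Now let $\bi=(i_1,\ldots,i_p)\in\N^p$ and $\bj=(j_1,\ldots,j_q)\in\N^q$. Draw $p$ horizontal lines, numbered from the top, and $q$ vertical lines, numbered from the left. Let $(r,s)$ be the vertex where horizontal line $r$ meets vertical line $s$. Label the left ends of the horizontal lines by $\bi$ and the top ends of the vertical lines by $\bj$. Label the remaining edges by \eqref{rule}: a vertex with $i$ on its left and $j$ above it has $i'$ on its right and $j'$ below it. We call the vertex \emph{marked} if $i=j=1$. Reading the labels at the right and bottom ends gives a pair
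\[
\Phi(\bi,\bj)=(\bi',\bj')\in\Z^p\times\Z^q .
\]

Write $u_\bi=u_{i_p}\cdots u_{i_1}$ and $v_\bj=v_{j_1}\cdots v_{j_q}$. In the product $u_\bi v_\bj$, move the factors $v$ to the left one after another, using \eqref{cross}. Vertical line $s$ records the passage of the $s$-th of them. Hence
\begin{equation}\label{product}
u_\bi v_\bj=t^m\,v_{\bj'}u_{\bi'},
\end{equation}
where $m$ is the number of marked vertices.

\begin{ex}\label{example}
For $\bi=(4,2,1)$ and $\bj=(2,1,4)$ we get the following diagram, where $\bullet$ is a marked vertex and $\circ$ an unmarked one.
\[
\begin{array}{ccccccc}
 &2& &1& &4& \\
4&\circ&4&\circ&4&\circ&3\\
 &2& &1& &3& \\
2&\circ&1&\bullet&0&\circ&-1\\
 &1& &0& &3& \\
1&\bullet&0&\circ&-1&\circ&-2\\
 &0& &-1& &3&
\end{array}
\]
So $\bi'=(3,-1,-2)$ and $\bj'=(0,-1,3)$, and \eqref{product} reads $u_1u_2u_4\,v_2v_1v_4=t^2v_3u_3$.
\end{ex}

\subsection{Matchings and descents}

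\begin{df}
A pair $(\bi',\bj')\in\Z^p\times\Z^q$ is \emph{matched} if there is a set $M\subset[p]\times[q]$, with at most one vertex on each line, such that
\[
i'_r=s-q,\qquad j'_s=r-p\qquad\text{for }(r,s)\in M,
\]
and all other entries of $\bi'$ and $\bj'$ are positive. The pair determines $M$, which we call its \emph{matching}.
\end{df}

\begin{lem}\label{bij}
The map $\Phi$ is a bijection from $\N^p\times\N^q$ onto the set of matched pairs. The matching of $\Phi(\bi,\bj)$ is the set of marked vertices.
\end{lem}

\begin{proof}
The labels on a line stay positive until the line passes a marked vertex. From there on they are $0,-1,-2,\ldots$, so the line has no second marked vertex. Hence $\Phi(\bi,\bj)$ is matched, with the stated matching. Also $\Phi$ is injective, because \eqref{rule} is.

Given a matched pair with matching $M$, fill in the grid from the bottom right corner by \eqref{inverse}, and follow each line backwards. A positive label stays positive. On each of the two lines through $(r,s)\in M$, the label rises by one at every vertex while it is negative, and it equals $0$ on arrival at $(r,s)$. There both labels become $1$. So zeros reach a vertex only in pairs, and \eqref{inverse} inverts \eqref{rule} at every vertex. All lines end with positive labels, which form the required preimage.
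\end{proof}

A \emph{descent} of a sequence $\bi$ is an index $r$ with $i_r>i_{r+1}$.

\begin{lem}\label{des}
If $\Phi(\bi,\bj)=(\bi',\bj')$, then $\bi'$ has the same descents as $\bi$, and $\bj'$ has the same descents as $\bj$.
\end{lem}

\begin{proof}
By symmetry it suffices to consider two consecutive horizontal lines crossing one vertical line. Let their labels change from $i,k$ to $i',k'$. Let the vertical line meet $i$ with label $j$, and then meet $k$ with label $j'$. We claim that $i>k$ if and only if $i'>k'$. Each label either stays or drops by one, so the claim could fail in only two ways.

(1) \emph{$i=k$, and $i$ stays while $k$ drops.} As $i$ stays, we have $i>0$ and $j\neq i$. Then $j'=j$ or $j'<0$, so $j'\neq k$. Since $k>0$, it stays too.

(2) \emph{$i=k+1$, and $i$ drops while $k$ stays.} As $k$ stays, we have $k>0$. So $i$ is positive, and it drops only if $j=i$. Then $j'=k$, and $k$ drops too.

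Both cases are impossible.
\end{proof}

\section{Knuth correspondence and Cauchy identity}

\subsection{Main result}

\begin{thm}[{\cite[Theorem 5.1]{Kw}}]\label{main}
For any linearly ordered $\Z_2$-graded sets $\A$ and $\B$, there is a bijection
\[
\M_{\A,\N}\times\M_{\B,\N^\vee}\longrightarrow
\M_{\B,\N^\vee}\times\M_{\A,\N}\times\M_{\A,\B},
\qquad(X,Y)\longmapsto(Y',X',Z),
\]
with the following properties:
\begin{itemize}
\item[(1)] $\wt_\A(X)=\wt_\A(X')+\wt_\A(Z)$ and $\wt_\B(Y)=\wt_\B(Y')+\wt_\B(Z)$,
\item[(2)] $u_Xu_Y=t^{|Z|}u_{Y'}u_{X'}$.
\end{itemize}
\end{thm}

\begin{proof}
We may fix $\wt_\A(X)=(m_a)$ and $\wt_\B(Y)=(n_b)$, and consider only the triples $(Y',X',Z)$ that satisfy (1) for these weights. Put $p=\sum m_a$ and $q=\sum n_b$. Cut $[p]$ into intervals $I_a$ of size $m_a$, in decreasing order of $a$. Cut $[q]$ into intervals $J_b$ of size $n_b$, in increasing order of $b$.

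Call $(\bi,\bj)\in\Z^p\times\Z^q$ \emph{admissible} if $\bi$ is weakly increasing on $I_a$ for even $a$ and strictly decreasing on $I_a$ for odd $a$, and $\bj$ satisfies the same conditions on the $J_b$. By \eqref{words}, listing the indices of $u_X$ from right to left and those of $u_Y$ from left to right identifies the pairs $(X,Y)$ with the admissible pairs in $\N^p\times\N^q$. We then have $u_X=u_\bi$ and $u_Y=v_\bj$. Admissibility depends only on descents. So by Lemmas \ref{bij} and \ref{des}, $\Phi$ maps these pairs bijectively onto the admissible matched pairs.

Let $(\bi',\bj')$ be an admissible matched pair with matching $M$. For $i,j\in\N$, put
\[
X'_{ai}=\#\{r\in I_a: i'_r=i\},\quad
Y'_{bj}=\#\{s\in J_b: j'_s=j\},\quad
z_{ab}=\#\bigl(M\cap(I_a\times J_b)\bigr).
\]
Then $X'\in\M_{\A,\N}$, $Y'\in\M_{\B,\N^\vee}$, and (1) holds. Non-positive indices contribute factors $1$, so $u_{\bi'}=u_{X'}$ and $v_{\bj'}=u_{Y'}$. Thus (2) is \eqref{product}.

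Finally, take $X'\in\M_{\A,\N}$, $Y'\in\M_{\B,\N^\vee}$ and any matrix $Z$ of non-negative integers, subject to (1). It remains to show that they come from exactly one admissible matched pair if $Z\in\M_{\A,\B}$, and from none otherwise.

Traverse $I_a$ upwards if $a$ is even and downwards if $a$ is odd. The entries of $\bi'$ must increase along the way. A matched entry $s-q$ increases with $s$ and is smaller than every positive entry. So we must first meet the indices matched into the various $J_b$, in consecutive groups $I_{ab}$ of size $z_{ab}$, ordered as the intervals $J_b$ are. After them come the positive entries prescribed by $X'$, in increasing order. This determines the sets $I_{ab}$ and the positive entries of $\bi'$. In the same way, the set $J_{ab}\subset J_b$ of the $z_{ab}$ indices matched into $I_a$ is determined, and so are the positive entries of $\bj'$.

All that is left to choose is the bijection $I_{ab}\to J_{ab}$ given by $M$, for each $a$ and $b$. The conditions on $\bi'$ hold precisely when each of these bijections is increasing for even $a$ and decreasing for odd $a$. The conditions on $\bj'$ hold precisely when each is increasing for even $b$ and decreasing for odd $b$. So there is exactly one choice if $|a|=|b|$ or $z_{ab}\leq1$, and there is none otherwise. This is the condition that defines $\M_{\A,\B}$.
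\end{proof}

\begin{ex}
Let $\A=\{a\}$ and $\B=\{b<c\}$, with $a,b$ odd and $c$ even. Take $u_X=u_1u_2u_4$ and $u_Y=(v_2v_1)(v_4)$, so that $J_b=\{1,2\}$ and $J_c=\{3\}$. Example \ref{example} gives $X'_{a3}=Y'_{c3}=1$ and $z_{ab}=2$, all other entries being zero. The matching $2\mapsto2$, $3\mapsto1$ is decreasing, as the parities require.
\end{ex}

\begin{rem}
The proof describes both the bijection and its inverse explicitly. We do not claim that this bijection agrees element by element with the one in \cite{Kw}. The two applications below use only properties (1) and (2).
\end{rem}

\subsection{Cauchy identity for Schur operators}
Let $\bx_\A=\{x_a\}$ and $\bx_\B=\{x_b\}$ be disjoint sets of central variables, and put
\[
\mathscr{Q}(\bx_\A)=\sum_{X\in\M_{\A,\N}}u_X\,\bx_\A^{\wt_\A(X)},\qquad
\mathscr{P}(\bx_\B)=\sum_{Y\in\M_{\B,\N^\vee}}u_Y\,\bx_\B^{\wt_\B(Y)}.
\]
Summing the equation in Theorem \ref{main}\,(2) with weights gives the following.

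\begin{cor}\label{corcauchy}
The identity
\[
\mathscr{Q}(\bx_\A)\mathscr{P}(\bx_\B)=\mathscr{P}(\bx_\B)\mathscr{Q}(\bx_\A)\,
\frac{\prod_{|a|\neq|b|}(1+tx_ax_b)}{\prod_{|a|=|b|}(1-tx_ax_b)}
\]
holds term by term: the expansions of its two sides have the same terms with the same multiplicities.
\end{cor}

Let $v_i$ act on partitions by adding a box to row $i$, and $u_i$ by removing a box from row $i$, the result being $0$ if it is not a partition. These Schur operators satisfy \eqref{rel} with $t=1$ \cite{Fo2}. In \eqref{words}, the monomials that can occur for an even row remove or add each horizontal strip in exactly one way. Those for an odd row do the same for vertical strips. Identify each partition with its Schur function and take $\A=\B=\N$. By Pieri's rule and the classical Cauchy identity \cite{Mac}, the two series become those of the introduction, and Corollary \ref{corcauchy} becomes \eqref{cauchy}.

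\subsection{Knuth correspondence for skew tableaux}
Let $SST_\A(\lambda/\mu)$ be the set of fillings of $\lambda/\mu$ by elements of $\A$, weakly increasing along rows and columns, in which each even letter occupies a horizontal strip and each odd letter a vertical strip.

\begin{cor}
For partitions $\alpha$ and $\beta$, the bijection of Theorem \ref{main}, with the order on $\B$ reversed, restricts to a weight preserving bijection
\[
\bigsqcup_\lambda SST_\A(\lambda/\alpha)\times SST_\B(\lambda/\beta)
\longrightarrow
\bigsqcup_\eta SST_\A(\beta/\eta)\times SST_\B(\alpha/\eta)\times\M_{\A,\B}.
\]
\end{cor}

\begin{proof}
Use the action on partitions defined above. Encode a tableau by the matrix which records how often each letter occurs in each row. By the description of strips, $SST_\A(\lambda/\mu)$ is then the set of $X$ with $u_X\cdot\lambda=\mu$. Likewise $SST_\B(\lambda/\mu)$ is the set of $Y$ with $u_Y\cdot\mu=\lambda$; here the reversal of the order makes the smallest letter act first. So the left-hand side consists of the pairs with $u_Xu_Y\cdot\beta=\alpha$, and the right-hand side of the triples with $u_{Y'}u_{X'}\cdot\beta=\alpha$. These conditions are equivalent by Theorem \ref{main}\,(2).
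\end{proof}

\end{document}
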